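\documentclass[11pt]{amsart}
\title{Auslander-Reiten sequences for Cohen-Macaulay rings of positive dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amscd,fullpage}

\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\syz}{syz}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\stEnd}{\underline{\End}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}

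\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{sit}[theorem]{}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $(R,\m,k)$ be a complete Cohen-Macaulay local ring of dimension $d\ge1$, with canonical module $\omega$. We show that if $k$ has characteristic zero, then a single class in $\Ext^{d-1}_R(\m,\omega)$ produces all Auslander-Reiten sequences of maximal Cohen-Macaulay modules. In any characteristic, every such sequence is produced by a class attached to a curve in $\Spec R$, together with an idempotent of rank one. This extends a theorem of Roy on Gorenstein rings of dimension one to all positive dimensions, with no Gorenstein or rank hypothesis. We prove that in characteristic $p$ the idempotent cannot in general be omitted. For hypersurfaces we give a closed formula in terms of matrix factorizations.
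\end{abstract}

\maketitle

\section{Introduction}

Over a complete Cohen-Macaulay local ring $(R,\m,k)$, an Auslander-Reiten (AR) sequence ends in each nonfree indecomposable maximal Cohen-Macaulay module $M$ which is locally free on the punctured spectrum (see \cite{Yoshino}). There is a well-known formula for its left-hand term. The sequence itself is harder to write down, because the existence proof locates it only as a socle element of an Ext module.

In two settings, one piece of data attached to $R$ is known to give many AR sequences at once. For normal domains of dimension two with algebraically closed residue field, Auslander \cite{Auslander} obtained them from the fundamental sequence. For Gorenstein rings of dimension one, Roy \cite[Theorem 4.8]{Roy} obtained them from endomorphisms of $\m$, one for each minimal prime. Both theorems require a rank of $M$ to be invertible in $R$. There are analogous results for group algebras \cite{AC} and for smooth proper dg algebras \cite{Minamoto}.

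Our main result, Theorem~\ref{main}, applies to every complete Cohen-Macaulay local ring of dimension $d\ge1$ and to every $M$ as above. To a prime $\p$ with $\dim R/\p=1$ we attach a class $\gamma$, which plays the part of the differential $dt/t$ on the corresponding curve. If the rank of $M$ at $\p$ is invertible, then $\gamma$ and the evaluation map $M^*\otimes_RM\to\m$ produce the AR sequence ending in $M$. For any other positive rank the same $\gamma$ still produces it, once the evaluation map is modified by an idempotent of rank one. It follows that in residue characteristic zero, one element of $\Ext_R^{d-1}(\m,\omega)$ gives all AR sequences (Corollary~\ref{single class}). For $d\ge2$ and any residue field, Proposition~\ref{converse} says exactly when the idempotent is needed.

The idempotent depends on $M$, and one would like a uniform formula in characteristic $p$ as well. Theorem~\ref{no formula} shows that in general there is none. Suppose $R$ has an algebraically closed coefficient field of characteristic $p$, and uncountably many AR sequences. Then some indecomposable module has all its ranks divisible by $p$, and is defined over a subfield over which its AR sequence is not defined. In dimension one, for $p\ge5$, we determine the rings over such a field for which a single class suffices (Corollary~\ref{dimension one}). We do not obtain such a list in higher dimension.

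Sections 2 and 3 prepare for the main theorem, which is proved in Section 4. Section 5 treats characteristic $p$. In Section 6 we show that over a hypersurface of any positive dimension, AR sequences can be read off from matrix factorizations by an iterated commutator.

\section{Preliminaries}

\begin{notation}
Throughout, $(R,\m,k)$ is a complete Cohen-Macaulay local ring of dimension $d\ge1$, with canonical module $\omega$, total quotient ring $Q$ and punctured spectrum $U$. We identify $k$ with the socle of its injective hull $E$. We write $(-)^*$, $(-)^\dagger$ and $(-)^\vee$ for the duals into $R$, $\omega$ and $E$, and $\syz^i$ for the $i$-th syzygy in a minimal free resolution.

Let $\CM(R)$ be the category of maximal Cohen-Macaulay modules. Let $\CM_0(R)$ consist of those which are locally free on $U$; this is called $L_p(R)$ in \cite{Roy}. The \emph{ranks} of $M\in\CM_0(R)$ are the ranks $\rank_\p M$ of the free modules $M_\p$, $\p\in U$. The quotient of $\End_RM$ by the maps factoring through free modules is $\stEnd_RM$. If $M$ is finitely generated and indecomposable, then $\End_RM$ is local. We denote its radical by $J_M$ and its residue division ring by $\Delta_M$.
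\end{notation}

\subsection{Local duality.}
For a finitely generated module $X$, put $\Gamma(X)=\Gamma(U,\widetilde X)$, so that $H^1_\m(X)=\cok(X\to\Gamma(X))$. Local duality \cite[Theorem 3.5.8]{BH} gives an isomorphism, natural in $X$,
\begin{equation}\label{local duality}
\Ext_R^{d-1}(X,\omega)\cong H^1_\m(X)^\vee .
\end{equation}
Thus classes $\gamma\in\Ext_R^{d-1}(X,\omega)$ correspond to $R$-linear maps $\res_\gamma\colon\Gamma(X)\to E$ vanishing on the image of $X$.

We always have $\Gamma(\m)=\Gamma(R)$. If $d=1$, then $\Gamma(X)=X\otimes_RQ$. If $d\ge2$, then $\Gamma(X)=X$ for $X\in\CM(R)$. In the latter case $H^1_\m(\m)=k$, so $\Ext_R^{d-1}(\m,\omega)\cong k$. Moreover $U$ is then connected, since $\Gamma(R)$ is local, and so each module in $\CM_0(R)$ has constant rank.

\subsection{Auslander-Reiten sequences.}
A nonsplit exact sequence $0\to N\to X\to M\to0$ in $\CM(R)$, with $M$ and $N$ indecomposable, is an \emph{AR sequence} if every map to $M$ in $\CM(R)$ other than a split epimorphism lifts to $X$. An AR sequence ending in a nonfree indecomposable $M$ exists if and only if $M\in\CM_0(R)$ \cite[Theorem 3.4]{Yoshino}. It is unique up to isomorphism, and one writes $N=\tau M$.

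\begin{sit}\label{tau}
Let $M\in\CM_0(R)$ be a nonfree indecomposable, with minimal free cover $F\to M$. Put $Z=\cok(M^*\to F^*)$ if $d=1$, and $Z=\syz^{d-2}M^*$ if $d\ge2$. In both cases $Z$ is a $d$-th syzygy of the Auslander transpose of $M$. With $Y=\syz^{d-1}M^*$, we have an exact sequence $0\to Y\to P\to Z\to0$ in $\CM(R)$ in which $P$ is free. Cancel any free summand of $Z$ from both $Z$ and $P$. Then $\tau M=Z^\dagger$ by \cite[Proposition 3.11]{Yoshino}, and we obtain an exact sequence
\begin{equation}\label{standard}
0\longrightarrow\tau M\longrightarrow P^\dagger\longrightarrow Y^\dagger\longrightarrow0 .
\end{equation}
A map $g\colon Y\to M^\dagger$ gives an extension of $M$ by $\tau M$, namely the pullback of \eqref{standard} along $g^\dagger\colon M\to Y^\dagger$. As $\Ext^1_R(M,P^\dagger)=0$, this identifies $\Ext^1_R(M,\tau M)$ with
\[
\cok\big(\Hom_R(P,M^\dagger)\to\Hom_R(Y,M^\dagger)\big)=\Ext^1_R(Z,M^\dagger).
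\]
We therefore have a surjection
\[
\partial\colon\Ext_R^{d-1}(M^*,M^\dagger)\longrightarrow\Ext^1_R(M,\tau M),
\]
which is bijective if $d\ge2$. It is a map of right $\End_RM$-modules, where $a\in\End_RM$ acts through $a^\dagger$ on the source and by pullback on the target.
\end{sit}

\subsection{Trace lemmas.}
Let $M\in\CM_0(R)$ be indecomposable. Since $M$ is locally free on $U$, each $h\in\End_RM$ has a trace in $\Gamma(R)$.

\begin{notation}\label{branch}
A \emph{branch} of $R$ is a prime $\p$ with $\dim R/\p=1$. Given a branch, let $Q'$ be the fraction field of $R/\p$ and let $(V,\n,k')$ be the integral closure of $R/\p$ in $Q'$. As $R$ is complete, $V$ is a discrete valuation ring, finite over $R$. Set
\[
L=(M\otimes_RV)/\text{torsion},\qquad W=L/\n L .
\]
Then $L$ is $V$-free of rank $\rank_\p M$, and the image of $M$ spans $W$ over $k'$. We use the same letter for an element of $M$ and its image in $L$. An endomorphism $h$ of $M$ or of $L$ induces a $k'$-linear endomorphism $\overline h$ of $W$.
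\end{notation}

\begin{lem}\label{nilpotent}
Some power of $J_M$ annihilates $W$. In particular $\trace\overline h=0$ for $h\in J_M$, and $J_MW\ne W$ if $W\ne0$.
\end{lem}

\begin{proof}
Some power of $J_M$ lies in $\m\End_RM$, and $\m W=0$. (Compare \cite[Lemma 2.5]{Roy}.)
\end{proof}

\begin{defn}
Assume $d\ge2$. Let $\kappa$ be the center of $\Delta_M$, let $s^2=\dim_\kappa\Delta_M$, and let $t$ be the separable degree of $\kappa$ over $k$. The \emph{reduced rank} of $M$ is $(\rank M)/st$. It equals $\rank M$ when $k$ is algebraically closed.
\end{defn}

\begin{lem}\label{reduced rank}
Assume $d\ge2$. Then $\trace(J_M)\subseteq\m$. The reduced rank of $M$ is an integer, and it is zero in $k$ if and only if $\trace(\End_RM)\subseteq\m$.
\end{lem}

\begin{proof}
Choose a branch. The characteristic polynomial of $h\in\End_RM$ on $U$ has coefficients in $\Gamma(R)=R$, and it specializes to those of $h$ on $L$ and on $W$. Hence the characteristic polynomial of $\overline h$ has coefficients in $k$, and $\trace\overline h$ is the residue of $\trace h$. The first claim now follows from Lemma~\ref{nilpotent}.

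Let $\overline k$ be an algebraic closure of $k'$. The composition factors of $W\otimes_{k'}\overline k$ under $(\End_RM)\otimes_R\overline k$ are simple modules over $\Delta_M\otimes_k\overline k$. There is one such module for each of the $t$ embeddings $\sigma\colon\kappa\to\overline k$ over $k$. It has dimension $s$ and character $\sigma\circ\Trd$, where $\Trd\colon\Delta_M\to\kappa$ is the reduced trace. Let $m_\sigma$ be its multiplicity.

Let $z$ generate the separable closure of $k$ in $\kappa$, and lift $z$ to $h\in\End_RM$. The characteristic polynomial of $\overline h$ is $\prod_\sigma(T-\sigma z)^{sm_\sigma}$. It lies in $k[T]$, and the $\sigma z$ are the distinct roots of one irreducible polynomial over $k$. So the $m_\sigma$ have a common value $m$, and counting dimensions gives $\rank M=mst$.

If $h$ has image $\delta\in\Delta_M$, we conclude that $\trace\overline h=m\sum_\sigma\sigma(\Trd\delta)$. The map $\Trd$ is onto and the $\sigma$ are linearly independent. So this expression vanishes for all $\delta$ exactly when $m=0$ in $k$.
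\end{proof}

\section{Testing extensions with residues.}

In this section $M\in\CM_0(R)$ is a nonfree indecomposable. We build extensions of $M$ by $\tau M$ from pairings on $M^*\otimes_RM$, and find their images under Auslander-Reiten duality.

\begin{lem}\label{edge}
There is an isomorphism $\Ext_R^{d-1}(M^*\otimes_RM,\omega)\cong\Ext_R^{d-1}(M^*,M^\dagger)$ under which the action of $1\otimes a$ corresponds to that of $a^\dagger$, for each $a\in\End_RM$.
\end{lem}

\begin{proof}
As $\Ext_R^{>0}(M,\omega)=0$, Hom-tensor adjointness gives a spectral sequence
\[
\Ext^i_R(\Tor^R_j(M^*,M),\omega)\Longrightarrow\Ext_R^{i+j}(M^*,M^\dagger),
\]
natural in each of the two arguments of Tor. For $j>0$ the Tor module has finite length, so the term vanishes unless $i=d$. Thus only terms with $j=0$ occur in total degree at most $d$.
\end{proof}

We treat this isomorphism as an identification.

\begin{defn}
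Given a finitely generated module $X$, a map $b\colon M^*\otimes_RM\to X$ and a class $\gamma\in\Ext_R^{d-1}(X,\omega)$, let $b^*\gamma$ be the pullback of $\gamma$, and put
\[
\xi(\gamma,b)=\partial(b^*\gamma)\in\Ext^1_R(M,\tau M).
\]
\end{defn}

The map $M^*\otimes_RM\to\End_RM$, $f\otimes m\mapsto f(-)m$, is an isomorphism on $U$. So $\mathcal E=\Gamma(M^*\otimes_RM)$ is the endomorphism ring of $\widetilde M|_U$. It contains $\End_RM$, and equals it when $d\ge2$. In particular, $\Gamma(b)(h)\in\Gamma(X)$ makes sense for $h\in\End_RM$.

The existence of an isomorphism as in the next proposition is Auslander-Reiten duality \cite[Chapter 3]{Yoshino}. We need the particular form \eqref{pairing}. For Gorenstein rings of dimension one, compare \cite[Lemma 3.3]{Roy}.

\begin{prop}\label{duality}
There is an isomorphism $\Ext^1_R(M,\tau M)\cong(\stEnd_RM)^\vee$, written $\xi\mapsto\langle\xi,-\rangle$, such that $\langle\xi a,h\rangle=\langle\xi,ah\rangle$ for $a,h\in\End_RM$, and
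\begin{equation}\label{pairing}
\langle\xi(\gamma,b),h\rangle=\res_\gamma\big(\Gamma(b)(h)\big).
\end{equation}
\end{prop}

\begin{proof}
The image $\mathcal P$ of $M^*\otimes_RM$ in $\mathcal E$ consists of the endomorphisms of $M$ factoring through free modules. Hence $H^1_\m(M^*\otimes_RM)=\mathcal E/\mathcal P$ contains $\stEnd_RM$. By \eqref{local duality} and restriction we get a surjection
\begin{equation}\label{restriction}
\Ext_R^{d-1}(M^*\otimes_RM,\omega)\cong(\mathcal E/\mathcal P)^\vee\longrightarrow(\stEnd_RM)^\vee .
\end{equation}
We claim that it has the same kernel as $\partial$. If $d\ge2$, both maps are bijective.

Let $d=1$. By \ref{tau}, the kernel of $\partial$ is the image of $\Hom_R(F^*\otimes_RM,\omega)$. By \eqref{local duality} and the injectivity of $E$, this image consists of the functionals vanishing on the kernel of
\[
\mathcal E/\mathcal P\longrightarrow H^1_\m(F^*\otimes_RM)=\Hom_R(F,M\otimes_RQ)/\Hom_R(F,M).
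\]
This map is composition with $F\to M$. It kills the class of $h\in\mathcal E=\End_Q(M\otimes_RQ)$ exactly when $h(M)\subseteq M$. So its kernel is $\stEnd_RM$, which proves the claim.

Thus \eqref{restriction} induces the desired isomorphism. Both formulas follow from the naturality of \eqref{local duality}; for the first, note that $\Gamma(1\otimes a)(h)=ah$.
\end{proof}

\begin{lem}\label{test}
For $\xi\in\Ext^1_R(M,\tau M)$, we have $\xi J_M=0$ if and only if $\langle\xi,J_M\rangle=0$. The AR sequences are the nonzero $\xi$ satisfying these conditions.
\end{lem}

\begin{proof}
The equivalence follows from $\langle\xi a,h\rangle=\langle\xi,ah\rangle$. So the elements in question form a copy of $\Delta_M^\vee$, which is a one-dimensional right vector space over $\Delta_M$. Any AR sequence is a nonzero element of this space, since a map in $J_M$ is not a split epimorphism. All other nonzero elements are its pullbacks along automorphisms of $M$, and so they are AR sequences too.
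\end{proof}

\section{The main result.}

Fix a branch $\p$ and use Notation~\ref{branch}. The only point of $U$ in the support of $\n$ is $\p$, so $\Gamma(\n)=Q'$ and $H^1_\m(\n)=Q'/\n$. For $\gamma\in\Ext_R^{d-1}(\n,\omega)$, the restriction of $\res_\gamma$ to $V/\n$ has image killed by $\m$. It is therefore a $k$-linear map $\rho_\gamma\colon k'\to k$.

\begin{defn}
We call $\gamma\in\Ext_R^{d-1}(\n,\omega)$ \emph{logarithmic} if $\rho_\gamma(1)\ne0$.
\end{defn}

For example, suppose $R$ contains $k$ and $V=k[[t]]$. Then $\Ext_R^{d-1}(\n,\omega)\cong\Hom_V(\n,\omega_V)$ is the module of differentials with at most a simple pole, and $dt/t$ is logarithmic.

\begin{lem}\label{exists}
Every $k$-linear map $k'\to k$ has the form $\rho_\gamma$. In particular, logarithmic classes exist.
\end{lem}

\begin{proof}
Extend the given map to $Q'/\n\to E$ by injectivity, and apply \eqref{local duality}.
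\end{proof}

\begin{notation}
Let $M\in\CM_0(R)$ be a nonfree indecomposable. Every $f\in M^*$ has image in $\m$, so evaluation is a map $\ev\colon M^*\otimes_RM\to\m$. For $\gamma\in\Ext_R^{d-1}(\m,\omega)$, put
\[
\gamma_M=\xi(\gamma,\ev).
\]
For the same reason, $f$ induces a $V$-linear map $f_V\colon L\to\n$. Given $e\in\End_VL$ and $\gamma\in\Ext_R^{d-1}(\n,\omega)$, put
\[
b_e\colon M^*\otimes_RM\to\n,\quad f\otimes m\mapsto f_V(e(m)),\qquad\text{and}\qquad\gamma_M^e=\xi(\gamma,b_e).
\]
When $e=1$ we write just $\gamma_M$. This agrees with the first notation applied to the pullback of $\gamma$ along $\m\to\n$.
\end{notation}

\begin{theorem}\label{main}
Let $\gamma$ be a logarithmic class on the branch $\p$, and let $M\in\CM_0(R)$ be a nonfree indecomposable with $M_\p\ne0$.
\begin{enumerate}
\item For $e\in\End_VL$ and $h\in\End_RM$, we have $\langle\gamma^e_M,h\rangle=\rho_\gamma(\trace(\overline e\,\overline h))$.
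\item The extension $\gamma_M$ is either split or an AR sequence. It is an AR sequence if $\rank_\p M$ is nonzero in $k$.
\item There exist $v\in M$ and $\phi\in\Hom_V(L,V)$ with $\phi(v)=1$ and $\phi(J_Mv)\subseteq\n$. For any such pair, let $e$ be the rank one idempotent $\phi(-)v$. Then $\gamma_M^e$ is the AR sequence ending in $M$.
\end{enumerate}
\end{theorem}

The condition $M_\p\ne0$ holds for every branch if $d\ge2$, and for at least one branch if $d=1$. So (3) accounts for all AR sequences in $\CM(R)$.

\begin{proof}
(1) Since $\Gamma(\n)=\n_\p$, the element $\Gamma(b_e)(h)$ is the value at $h_\p$ of the localized map
\[
(b_e)_\p\colon\End_{R_\p}M_\p=(M^*\otimes_RM)_\p\longrightarrow Q'.
\]
We claim that this map is $g\mapsto\trace(e\circ(g\otimes Q'))$. Both maps are $R_\p$-linear, so it suffices to take $g=f(-)m$ with $f\in M^*$ and $m\in M$. Then $e\circ(g\otimes Q')=f_V(-)e(m)$, whose trace is $f_V(e(m))$, as claimed. Thus $\Gamma(b_e)(h)$ is the trace of $eh$ on the free $V$-module $L$. It lies in $V$ and has residue $\trace(\overline e\,\overline h)$. Now apply \eqref{pairing}.

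(2) By (1) and Lemma~\ref{nilpotent} we have $\langle\gamma_M,J_M\rangle=0$, while $\langle\gamma_M,1\rangle=(\rank_\p M)\rho_\gamma(1)$. Both statements follow from Lemma~\ref{test}.

(3) By Lemma~\ref{nilpotent}, $J_MW$ is a proper $k'$-subspace of $W$. As $M$ spans $W$, some $v\in M$ has image outside $J_MW$. Take a functional $W\to k'$ which kills $J_MW$ but not $v$. Lift it to $\phi\colon L\to V$, and divide by the unit $\phi(v)$. This proves existence.

For any pair as in the statement, $\trace(\overline e\,\overline h)$ is the residue of $\phi(h(v))$. So (1) gives $\langle\gamma_M^e,J_M\rangle=0$ and $\langle\gamma^e_M,1\rangle=\rho_\gamma(1)\neq0$, and Lemma~\ref{test} applies.
\end{proof}

\begin{cor}\label{single class}
Assume that $d\ge2$ or that $k$ is infinite. There is a class $\gamma\in\Ext_R^{d-1}(\m,\omega)$ such that $\gamma_M$ is an AR sequence for every nonfree indecomposable $M\in\CM_0(R)$ having some rank nonzero in $k$. In particular, if $k$ has characteristic zero, then this one class produces all AR sequences in $\CM(R)$.
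\end{cor}

\begin{proof}
If $d\ge2$, pull back any logarithmic class to $\m$. Let $d=1$, so that the branches are the minimal primes. Choose elements $c_\p\in k$ which all equal $1$ in characteristic zero, and are linearly independent over the prime field otherwise. By Lemma~\ref{exists} there is a class on $\p$ with $\rho(1)=c_\p$. Let $\gamma$ be the sum of the pullbacks of these classes to $\m$. A branch with $M_\p=0$ has $L=0$ and contributes nothing to $\gamma_M$. So $\langle\gamma_M,J_M\rangle=0$ and $\langle\gamma_M,1\rangle=\sum_\p c_\p\rank_\p M\ne0$.
\end{proof}

Next we determine when the idempotent is needed.

\begin{prop}\label{converse}
Let $M\in\CM_0(R)$ be a nonfree indecomposable and let $\gamma\in\Ext_R^{d-1}(\m,\omega)$ be any nonzero class.
\begin{enumerate}
\item Let $d\ge2$. Then $\gamma_M$ is an AR sequence if the reduced rank of $M$ is nonzero in $k$, and it splits otherwise.
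\item Let $d=1$ and $\Delta_M=k$. Assume that $R$ contains a field or that $M$ has constant rank. If all ranks of $M$ are zero in $k$, then $\gamma_M$ is not an AR sequence.
\end{enumerate}
\end{prop}

\begin{proof}
The map $\Gamma(\ev)$ is the trace, so $\langle\gamma_M,h\rangle=\res_\gamma(\trace h)$. If $d\ge2$, then $\res_\gamma\colon R\to E$ has kernel $\m$, and (1) follows from Lemmas~\ref{reduced rank} and~\ref{test}. In (2), the hypotheses give $\trace(1_M)\in\m$, so $\langle\gamma_M,1\rangle=0$. As $\End_RM=R\cdot1+J_M$, the class $\gamma_M$ is zero if $\langle\gamma_M,J_M\rangle=0$.
\end{proof}

\begin{remark}\label{Roy case}
Let $R$ be Gorenstein of dimension one. Then \eqref{standard} is $0\to\syz M\to F\to M\to0$, and $\Ext^1_R(M,\tau M)=\stEnd_RM$. The element $\gamma\in Q$ chosen in \cite[Notation 4.7]{Roy} kills $\p$ and defines by multiplication a map $\n\to R$. Since $\gamma\notin R$, its pullback to $\m$ does not extend to $R$. By \eqref{local duality} this says that $\res_\gamma(1)\neq0$, so $\gamma$ is logarithmic. Our $\gamma_M$ is the class of multiplication by $\gamma$ on $M$, and Theorem~\ref{main}(2) becomes \cite[Theorem 4.8]{Roy}. The graded version of that theorem follows by completion, which preserves $\stEnd_RM$ and indecomposability \cite{ARgraded}, and commutes with the normalization of a graded branch \cite[Section 9]{Roy}.

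In this setting, part (3) says that the AR sequence is the pullback along the endomorphism $m\mapsto\gamma\phi(m)v$, whatever the rank of $M$. A precursor is \cite[Lemma 8.4]{Roy}. For reduced $R$, and under a freeness assumption over the normalization, it shows that some generator of the socle of $\stEnd_RM$ has a matrix with a single nonzero column.
\end{remark}

\begin{remark}
Let $d=2$. A nonzero class $\gamma\in\Ext^1_R(\m,\omega)$ is represented by the fundamental sequence $0\to\omega\to C\to\m\to0$. Applying $\Hom_R(M,-)$ gives an exact sequence
\[
0\longrightarrow M^\dagger\longrightarrow\Hom_R(M,C)\longrightarrow M^*\longrightarrow0 .
\]
By adjointness it represents $\pm\ev^*\gamma$, so its $\omega$-dual is $\pm\gamma_M$. Thus Proposition~\ref{converse}(1) contains the theorem of \cite{Auslander} mentioned in the introduction.
\end{remark}

\section{Characteristic $p$.}

We now show that modules which need the idempotent are present whenever there are uncountably many AR sequences. The cause is inseparability. For the behavior of AR sequences under separable field extensions, in the setting of finite-dimensional algebras, see \cite{Kasjan}.

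\begin{sit}\label{fields}
In this section $k$ is algebraically closed of characteristic $p>0$, and
\[
R=k[[x_1,\dots,x_n]]/(f_1,\dots,f_c).
\]
Let $k_0$ be any countable algebraically closed subfield of $k$ containing the coefficients of the $f_j$. All fields named $K$, $K'$ or $K_i$ below lie between $k_0$ and $k$. Put $R_K=K[[x_1,\dots,x_n]]/(f_1,\dots,f_c)$.

For $K\subseteq K'$, the map $R_K\to R_{K'}$ is flat and local with closed fiber $K'$, and $R_{K'}=K'\otimes_KR_K$ if $K'/K$ is finite. Hence $R_K$ is Cohen-Macaulay of dimension $d$. Base change $N\mapsto N_{K'}$ of finitely generated modules commutes with $\Hom$, $\Ext$ and syzygies, and preserves canonical modules and $\CM_0$. An $R$-module is \emph{defined over $K$} if it is isomorphic to $N_k$ for a finitely generated $R_K$-module $N$.

If $N$ is indecomposable, then
\begin{equation}\label{base change}
J_N\otimes_{R_K}R_{K'}\subseteq\rad\End(N_{K'}),\qquad
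\End(N_{K'})/(J_N\otimes_{R_K}R_{K'})=\Delta_N\otimes_KK'.
\end{equation}
So $N_{K'}$ is indecomposable when $\Delta_N=K$, which is always the case for $K=k_0$. By the Krull-Schmidt theorem, a direct summand of a module defined over $k_0$ is defined over $k_0$.
\end{sit}

The first lemma is a form of a result of Takahashi \cite[Section 2]{Takahashi}.

\begin{lem}\label{summand}
Given $M\in\CM_0(R)$, there is a system of parameters $y=y_1,\dots,y_d$ of $R_{k_0}$ such that $M$ is a direct summand of $\syz^d(M/yM)\oplus F$, with $F$ free.
\end{lem}

\begin{proof}
The annihilator $\fa$ of $\stEnd_RM$ contains a power of $\m$ and kills $\Ext^{>0}_R(M,-)$. Choose $y$ inside $\fa^{2^d}$, and put $M_i=M/(y_1,\dots,y_i)M$. The exact sequences
\[
0\longrightarrow M_{i-1}\xrightarrow{\ y_i\ }M_{i-1}\longrightarrow M_i\longrightarrow0
\]
show by induction that $\fa^{2^i}$ kills $\Ext_R^{>i}(M_i,-)$. So the connecting maps $\Ext^i_R(M_{i-1},-)\to\Ext_R^{i+1}(M_i,-)$ are injective. Their composite is multiplication by a class in $\Ext^d_R(M_d,M)$. Hence it is $\Ext^1_R(\pi,-)$ for some $\pi\colon\syz^dM_d\to M$. Add a free module $F$ to the source to make $\pi$ surjective. The resulting extension of $M$ by $\ker\pi$ splits after pullback along $\pi$, and so by injectivity it splits.
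\end{proof}

\begin{lem}\label{intersection}
Suppose $\bigcap_iK_i=k_0$. If $M\in\CM_0(R)$ is defined over each $K_i$, then it is defined over $k_0$.
\end{lem}

\begin{proof}
By Lemma~\ref{summand} and \ref{fields}, it suffices to show that $M/yM$ is defined over $k_0$. Let $l$ be its length. The actions of $x_1,\dots,x_n$ determine a $\GL_l(k)$-orbit $O\subseteq\Mat_l(k)^n$. By hypothesis, $O$ has a $K_i$-rational point for each $i$. The ideal $I$ of polynomials vanishing on $O$ is the kernel of the map $k[\Mat_l^n]\to k[\GL_l]$ given by conjugating that point. So $I$ is spanned by polynomials over $K_i$.

For each $r$, the elements of $I$ of degree at most $r$ have a unique basis in reduced echelon form with respect to a fixed ordering of the monomials. Its coefficients lie in every $K_i$, hence in $k_0$. Thus the closure of $O$ is defined over $k_0$. As $k_0$ is algebraically closed, the $k_0$-rational points are dense in this closure. An orbit is open in its closure, so $O$ contains such a point.
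\end{proof}

The proof of the next lemma uses the averaging argument of Higman \cite{Higman}.

\begin{lem}\label{descent}
Let $K/K'$ be finite and let $X$ be a finitely generated $R_K$-module. Suppose that $\Delta_N=K'$ for each indecomposable summand $N$ of $X$ as an $R_{K'}$-module. Then $X$ is the base change of an $R_{K'}$-module.
\end{lem}

\begin{proof}
Choose a nonzero $K'$-linear map $\theta\colon K\to K'$, and $K'$-bases $(a_j)$ and $(b_j)$ of $K$ with $\theta(a_ib_j)=\delta_{ij}$. For $c\in K$ we have
\begin{equation}\label{dual bases}
\sum_ja_j\theta(b_jc)=c,\qquad\sum_jca_j\otimes b_j=\sum_ja_j\otimes b_jc\quad\text{in }K\otimes_{K'}K.
\end{equation}
Let $B=\End_{R_{K'}}X$. By hypothesis $B/\rad B=\prod_i\End_{K'}(W_i)$ for some $K'$-vector spaces $W_i$. The map $K\to B$ makes each $W_i$ a $K$-vector space. Fix a $K$-basis of $W_i$, and let $u_i\in\End_{K'}(W_i)$ apply $\theta$ to each coordinate. Lift $(u_i)_i$ to $u\in B$. By the first identity in \eqref{dual bases}, $\sum_ja_jub_j$ lies in $1+\rad B$, so it is bijective. By the second, the map
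\[
X\longrightarrow K\otimes_{K'}X,\qquad x\mapsto\sum_ja_j\otimes u(b_jx),
\]
is $R_K$-linear, with $K$ acting on the left factor of the target. Its composite with the multiplication map back to $X$ is $\sum_ja_jub_j$. Hence $X$ is a direct summand of $K\otimes_{K'}X$. The latter is a direct sum of modules $N_K$, which are indecomposable by \eqref{base change}. The Krull-Schmidt theorem finishes the proof.
\end{proof}

\begin{theorem}\label{no formula}
In the setting of \ref{fields}, the following are equivalent.
\begin{enumerate}
\item Some module in $\CM_0(R)$ is not defined over $k_0$.
\item There are a field $K'$ and a module $N\in\CM_0(R_{K'})$ such that $M=N_k$ is a nonfree indecomposable, and the AR sequence ending in $M$ is not the base change of a short exact sequence ending in $N$.
\end{enumerate}
These conditions hold, for every choice of $k_0$, if $\CM_0(R)$ has uncountably many isomorphism classes. When they hold, $M$ can be chosen so that its minimal number of generators and all its ranks are divisible by $p$. Then $\gamma_M$ is not an AR sequence for any $\gamma\in\Ext_R^{d-1}(\m,\omega)$.
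\end{theorem}

\begin{proof}
Up to isomorphism, only countably many modules of finite length are defined over $k_0$. By Lemma~\ref{summand} and the Krull-Schmidt theorem, the same is true of modules in $\CM_0(R)$. So (1) holds in the uncountable case.

Assume (1), and let $M_0\in\CM_0(R)$ not be defined over $k_0$. Take $y$ as in Lemma~\ref{summand}. Having finite length, $M_0/yM_0$ is defined over a finitely generated extension $K_0$ of $k_0$. Let $K$ be the separable closure of $K_0$ in $k$. Write $M_0/yM_0\cong T_k$ for an $R_K$-module $T$, and put $X=\syz^dT\in\CM_0(R_K)$. Then $X_k$ is not defined over $k_0$, since otherwise $M_0$ would be.

For $i\ge1$ let $K_i=K^{p^i}$. This field is separably closed. Since $K/K_0$ is separable we have $K=K_iK_0$, and so $K/K_i$ is finite. We claim that $\bigcap_{i\ge1}K_i=k_0$. If $a$ lies in the intersection, then each $a^{1/p^i}$ is both separable and purely inseparable over $K_0(a)$, so it lies in $K_0(a)$. Thus $\bigcup_ik_0(a^{1/p^i})$ is contained in a finitely generated extension of $k_0$, and is itself finitely generated. This is impossible for $a$ transcendental, so $a\in k_0$.

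By Lemma~\ref{intersection}, there is an $i\ge1$ such that $X_k$ is not defined over $K'=K_i$. By Lemma~\ref{descent}, the $R_{K'}$-module $X$ has an indecomposable summand $N$ with $\Delta_N\ne K'$. In particular $N$ is not free. It lies in $\CM_0(R_{K'})$, because $R_K$ is finite free over $R_{K'}$.

The center of $\Delta_N$ is purely inseparable over $K'$. It is therefore separably closed, and has trivial Brauer group. So $\Delta_N$ is a purely inseparable field extension of $K'$, of degree $q>1$ a power of $p$. The ring $\Delta_N\otimes_{K'}k$ is then local but not a field. By \eqref{base change}, $M=N_k$ is a nonfree indecomposable, and
\[
J_N\otimes_{R_{K'}}R\subsetneq J_M .
\]
Suppose an extension $\xi$ ending in $N$ became an AR sequence over $R$. Then $\xi\ne0$, so its annihilator in $\End N$ lies in $J_N$. By flatness, the annihilator of $\xi_k$ lies in $J_N\otimes_{R_{K'}}R$. But an AR sequence is annihilated by $J_M$. This contradiction proves (2).

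Every $\End N$-module of finite length has $K'$-dimension divisible by $q$. Applied to $N\otimes_{R_{K'}}K'$, this shows that $q$ divides the number of generators of $M$. For the ranks, take a branch $\p_0$ of $R_{k_0}$, with normalization $k_0[[t]]$. Base change gives a finite injective map $R_{K'}/\p_0R_{K'}\to K'[[t]]$, so $\p=\p_0R_{K'}$ is a branch of $R_{K'}$. Reducing $(N\otimes_{R_{K'}}K'[[t]])/\text{torsion}$ modulo $t$, we get an $\End N$-module of $K'$-dimension $\rank_\p N$. Hence $q$ divides $\rank_\p N$. If $d=1$, every minimal prime of $R_{K'}$ is such a $\p$; if $d\ge2$, the rank is constant. So $q$ divides all ranks of $N$, and hence of $M$. The statement about $\gamma_M$ follows from Proposition~\ref{converse}.

Finally, assume that (1) fails, and let $N\in\CM_0(R_{K'})$ be such that $M=N_k$ is a nonfree indecomposable. Write $M\cong(N_0)_k$ for an $R_{k_0}$-module $N_0$. Isomorphism of finitely generated modules descends along flat local maps \cite[(2.5.8)]{EGA}, so $N\cong(N_0)_{K'}$. By \eqref{base change}, $\Delta_N=K'$ and $J_M=J_N\otimes_{R_{K'}}R$. Also $(\tau N)_k\cong\tau M$, by \ref{tau}. So the AR sequence ending in $N$ gives a nonzero element of $\Ext^1_R(M,\tau M)$ killed by $J_M$. By Lemma~\ref{test}, (2) fails.
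\end{proof}

Recall that $R$ has \emph{bounded CM type} if the indecomposables in $\CM(R)$ have bounded multiplicity. For $d=1$, Leuschke and Wiegand \cite[Theorem 1.5]{LWbounded} proved that this holds exactly when $R$ has finite CM type or is isomorphic to one of
\begin{equation}\label{three rings}
k[[x,y]]/(y^2),\qquad k[[x,y]]/(xy^2),\qquad k[[x,y,z]]/(xy,yz,z^2).
\end{equation}
They also proved that otherwise $\CM(R)$ has an indecomposable of each constant rank $r\ge1$.

\begin{cor}\label{dimension one}
In the setting of \ref{fields}, assume $d=1$ and $p\ge5$. The following are equivalent.
\begin{enumerate}
\item There is a $\gamma\in\Hom_R(\m,\omega)$ such that $\gamma_M$ is an AR sequence for every nonfree indecomposable $M\in\CM_0(R)$.
\item For every such $M$ there is a $\gamma\in\Hom_R(\m,\omega)$ such that $\gamma_M$ is an AR sequence.
\item $R$ has bounded CM type.
\end{enumerate}
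The implication $(2)\Rightarrow(3)$ holds for all $p$.
\end{cor}

\begin{proof}
Clearly (1) implies (2). If (3) fails, there is an indecomposable of constant rank $p$, and so (2) fails by Proposition~\ref{converse}. Assume (3). If $R$ has finite CM type, the ranks of the indecomposables are at most $3$ \cite[Chapter 4]{LWbook}. For the rings \eqref{three rings}, the ranks of the indecomposables in $\CM_0(R)$ are at most $2$; see \cite[Section 4]{BGS} and the proof of \cite[Theorem 2.3]{LWbounded}. So Corollary~\ref{single class} gives (1).
\end{proof}

\section{Hypersurfaces.}

Over a hypersurface, the trace on $W$ can be replaced by the trace on $M/\m M$, and the duality can be inverted by hand. The result is a closed formula.

\begin{sit}\label{MF}
Let $k$ be any field, let $S=k[[x_1,\dots,x_n]]$ with $n\ge2$, and let $R=S/(f)$ for a nonzero nonunit $f$. Let $M\in\CM_0(R)$ be a nonfree indecomposable. Then $M=\cok\varphi$, where $\varphi$ and $\psi$ are $\mu\times\mu$ matrices over the maximal ideal of $S$ with $\varphi\psi=\psi\varphi=f\cdot1$ \cite{Eisenbud}. Put $\chi=\psi$ if $n$ is even and $\chi=\varphi$ if $n$ is odd. By \ref{tau}, $\tau M=\cok\chi$.

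Let $D=\left(\begin{smallmatrix}0&\varphi\\ \psi&0\end{smallmatrix}\right)$. Grade $C=\Mat_{2\mu}(S)$ by $\mathbb Z/2$, with the diagonal blocks even and the others odd. It is a complex with differential $[D,a]=Da-(-1)^{|a|}aD$. We use the equivalence between matrix factorizations up to homotopy and the stable category of $\CM(R)$ (\cite{Eisenbud}, \cite[Chapter 7]{Yoshino}). It gives $H^0(C)=\stEnd_RM$, where an even cycle acts on $M$ by its upper left block. It also gives an isomorphism of right modules $H^n(C)\cong\Ext^1_R(M,\tau M)$. Explicitly, the last $\mu$ columns of a cycle of degree $n$ have one possibly nonzero block $\beta$, and the corresponding extension is
\begin{equation}\label{MF extension}
0\longrightarrow\cok\chi\longrightarrow\cok\begin{pmatrix}\chi&\beta\\0&\varphi\end{pmatrix}\longrightarrow\cok\varphi\longrightarrow0 .
\end{equation}
\end{sit}

\begin{notation}
There is a unique expression $D=\sum_ix_iD_i$ in which $D_i$ has entries in $S_i=k[[x_1,\dots,x_i]]$. For $e\in\Mat_\mu(k)$, define
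\[
\Theta_0=\begin{pmatrix}e&0\\0&0\end{pmatrix},\qquad
\Theta_i=[D_i,\Theta_{i-1}]=D_i\Theta_{i-1}+(-1)^i\Theta_{i-1}D_i\quad(1\le i\le n).
\]
For $h\in\End_RM$, let $h(0)$ be the matrix of $h$ on $M/\m M=k^\mu$.
\end{notation}

\begin{theorem}\label{commutator}
The matrix $\Theta_n$ is a cycle. Its extension \eqref{MF extension} is an AR sequence if and only if the map $h\mapsto\trace(e\,h(0))$ vanishes on $J_M$ but not on $\End_RM$. This is so for $e=1$ whenever $\mu$ is nonzero in $k$, and it is always so for some idempotent $e$ of rank one.
\end{theorem}

\begin{proof}
Regard $S_i$ also as the $S$-module $S/(x_{i+1},\dots,x_n)$. Put $G_n=S$ and $G_{i-1}=G_i[x_i^{-1}]/G_i$. Then $G_i=\varinjlim_jS/(x_{i+1}^j,\dots,x_n^j)$, so $x_i$ is a nonzerodivisor on $G_i$, and $G_0$ is the injective hull of $k$ over $S$. Let $\iota_i\colon S_i\to G_i$ send $1$ to $1/(x_{i+1}\cdots x_n)$. We have commutative diagrams with exact rows
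\[
\begin{CD}
0@>>>S_i@>x_i>>S_i@>>>S_{i-1}@>>>0\\
@.@VV\iota_iV@VV{x_i^{-1}\iota_i}V@VV\iota_{i-1}V\\
0@>>>G_i@>>>G_i[x_i^{-1}]@>>>G_{i-1}@>>>0.
\end{CD}
\]
Tensor them with $C$. The differential of $C\otimes_SS_i$ is the commutator with $\sum_{j\le i}x_jD_j$. If a cycle $a$ of $C\otimes_SS_{i-1}$ is viewed as a matrix over $S_i$, its differential is therefore $x_i[D_i,a]$. So the connecting map of the top row is $a\mapsto[D_i,a]$. Since $C\otimes_Sk$ has zero differential, induction shows that $\Theta_i$ is a cycle of $C\otimes_SS_i$.

A power of $x_i$ kills $\stEnd_RM$, so $1$ is a boundary in $C[x_i^{-1}]$, and this complex is contractible. Hence the connecting maps of the bottom rows are bijective. Their composite is an isomorphism
\[
\delta\colon H^0(C\otimes_SG_0)\longrightarrow H^n(C)
\]
which commutes with right multiplication by even cycles. It takes the class of $\Theta_0\otimes\epsilon$ to that of $\Theta_n$, where $\epsilon=\iota_0(1)$ generates the socle of $G_0$.

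Let $\str$ be the trace of the upper left block minus that of the lower right block. The pairing $\str(ab)$ on $C$ is perfect, and $\str([D,a]b)=-(-1)^{|a|}\str(a[D,b])$. Since $G_0$ is injective, we obtain an isomorphism
\[
H^0(C\otimes_SG_0)\cong\Hom_S(\stEnd_RM,G_0),\qquad a\otimes g\mapsto\big(h\mapsto\str(ah)g\big),
\]
again compatible with right multiplication. It takes $\Theta_0\otimes\epsilon$ to the functional $h\mapsto\trace(e\,h(0))\epsilon$. So the class of $\Theta_n$ is nonzero and killed by $J_M$ exactly when this functional is nonzero and vanishes on $J_M$. The criterion follows from Lemma~\ref{test}.

The ideal $J_M$ acts nilpotently on $k^\mu$, which gives the statement about $e=1$. In general, take $v\in k^\mu\setminus J_Mk^\mu$ and a functional $\phi$ with $\phi(v)=1$ and $\phi(J_Mk^\mu)=0$. Then $e=\phi(-)v$ satisfies the criterion.
\end{proof}

\begin{remark}
The combination of supertrace and local cohomology used here also underlies the Kapustin-Li formula for the duality pairing; see \cite{DM}. For a plane curve, write $\varphi_i$ and $\psi_i$ for the blocks of $D_i$. Then the theorem gives
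\begin{equation}\label{plane}
\beta=\psi_1e\varphi_2-\psi_2e\varphi_1 .
\end{equation}
When $\mu=1$, this is the classical determinant generating the socle of $k[[x_1,x_2]]/(\varphi,\psi)$.
\end{remark}

\begin{example}
Let $R=k[[x,y]]/(y^3)$, with $x_1=x$ and $x_2=y$. Let $B$ be the upper triangular nilpotent Jordan block of size $r\ge2$, let $I$ be the identity matrix of that size, and put
\[
A=\begin{pmatrix}0&xI&B\\0&0&xI\\0&0&0\end{pmatrix},\qquad\varphi=y-xA,\qquad\psi=y^2+xyA+x^2A^2 .
\]
Then $M=\cok\varphi$ is $k[[x]]^{3r}$ with $y$ acting as $xA$. Since $A^2$ has rank $r$, the module $M$ lies in $\CM_0(R)$ and has rank $r$. Consequently $\tau M=\cok\psi$ has rank $2r$.

An endomorphism of $M$ is a matrix over $k[[x]]$ commuting with $A$. It preserves $\ker A$ and $\ker A^2$, so it is block upper triangular. Comparing blocks shows that its three diagonal blocks are equal, and commute with $B$ modulo $x$. Hence every $h(0)$ is upper triangular with constant diagonal. It follows that $M$ is indecomposable with $\Delta_M=k$, and that the matrix unit $e=e_{1,1}$ satisfies the criterion of Theorem~\ref{commutator}.

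We have $\varphi_1=-A$, $\varphi_2=1$, $\psi_1=xA^2$, $\psi_2=y+xA$ and $Ae=0$. By \eqref{plane}, the AR sequence ending in $M$ is \eqref{MF extension} with
\[
\beta=y\,eA=xy\,e_{1,r+1}+y\,e_{1,2r+2}.
\]
This holds in every characteristic. If $r$ is zero in $k$, then \cite[Theorem 4.8]{Roy} yields the sequence from neither of its end terms, and by Proposition~\ref{converse} no endomorphism $\gamma$ of $\m$ makes $\gamma_M$ an AR sequence.
\end{example}

\end{document}
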